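\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[A short proof of the shifted Heintze-Karcher inequality]
{A short proof of the shifted Heintze-Karcher inequality in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Heintze-Karcher type inequality of Hu, Wei and
Zhou for hypersurfaces with mean curvature $H>n$ in $\HH^{n+1}$, including the
equality case. We project the hyperboloid to Euclidean space, cover the image
of the domain by straight segments, and apply the area formula. The same proof
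works for every shift $\e\in[-1,1]$, which answers a question of Li, Wei and Xu
for these shifts.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

By a theorem of Alexandrov \cite{Ale56}, round spheres are the only closed
embedded hypersurfaces of constant mean curvature in $\R^{n+1}$. One way to see
this is to combine the Minkowski formula with the following inequality, which
is due to Ros \cite{Ros87} and goes back to Heintze and Karcher \cite{HK78}.

\begin{thmA}[\cite{Ros87,MR91}]
If the boundary $\Sigma$ of a smooth bounded domain $\Omega\subset\R^{n+1}$ has
mean curvature $H>0$, then
\[
\int_\Sigma\frac1H\,d\mu\ge\frac{n+1}{n}\,|\Omega|,
\]
with equality only for balls.
\end{thmA}

The proof of Montiel and Ros \cite{MR91} is elementary: the inward normal
segments, stopped at their first focal points, cover $\Omega$, and the
Jacobian of the normal map is bounded by the arithmetic-geometric mean
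inequality.

In hyperbolic space $\HH^{n+1}$, fix a point $o$ and put $V=\cosh r$, where
$r=d(o,\cdot)$. For a smooth bounded domain $\Omega$ with boundary $\Sigma$,
let $\nu$ be the outward unit normal, $V_{,\nu}$ the derivative of $V$ along
$\nu$, and $H$ the sum of the principal curvatures. Brendle \cite{Bre13} proved
the analogue of Theorem A with weight $V$; see \cite{QX15,LX19} for proofs by
Reilly type formulae. Hu, Wei and Zhou then found a version for the shifted
mean curvature $H-n$, extending a result of Li and Xu \cite{LX22} for curves.

\begin{thmB}[{\cite[Theorem 1.1]{HWZ24}}]
If the boundary $\Sigma$ of a smooth bounded domain $\Omega\subset\HH^{n+1}$
satisfies $H>n$, then
\[
\int_\Sigma\frac{V-V_{,\nu}}{H-n}\,d\mu\ge\frac{n+1}{n}\int_\Omega V\,d\vol,
\]
and the two sides agree exactly when $\Sigma$ is umbilic.
\end{thmB}

Here \emph{umbilic} means that all principal curvatures are equal to one
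locally constant function. For $n\ge2$, local constancy is automatic by the
Codazzi equations. For $n=1$ it has to be required, and we prove the equality
case in this sense too.

The proof in \cite{HWZ24} shows that a certain quantity is monotone along the
level sets of the distance to $\Sigma$. These level sets are singular, so the
proof relies on the theorem of Li and Nirenberg \cite{LN05} on the measure of
the cut locus, and on a Gauss-Green formula for almost every level set.

The purpose of this paper is to prove Theorem B by an argument as elementary as
that of Montiel and Ros. The value of the shift plays no role in the argument,
so we keep it as a parameter. Theorem B is the case $\e=1$ of the following
statement.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $\e\in[-1,1]$. Suppose that the boundary $\Sigma$ of a smooth
bounded domain $\Omega\subset\HH^{n+1}$ satisfies $H>n\e$. Then, for any choice
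of $o\in\HH^{n+1}$,
\begin{equation}\label{eq:main}
\int_\Sigma\frac{V-\e V_{,\nu}}{H-n\e}\,d\mu
\ge\frac{n+1}{n}\int_\Omega V\,d\vol,
\end{equation}
with equality if and only if $\Sigma$ is umbilic.
\end{thm}

The case $\e=0$ is Brendle's inequality, and the case $\e=-1$ is due to Li, Wei
and Xu \cite{LWX25}. For other shifts they proved \eqref{eq:main} when $\Sigma$
is static convex, and asked whether this assumption is needed, particularly for
$0<|\e|<1$ in $\HH^{n+1}$ \cite[Problem 1.1]{LWX25}. Theorem \ref{thm:main}
shows that in this case it is not.

The proof takes place in the hyperboloid model. The weighted volume of $\Omega$
is the Euclidean volume of its projection to $\R^{n+1}$. We replace the normal
geodesics by the straight lines $s\mapsto y+s(\e y-\nu(y))$, $y\in\Sigma$, of
Minkowski space. The intermediate value theorem shows that the projections of
suitable segments of these lines cover the projection of $\Omega$ (Lemma
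\ref{lem:cover}). The Jacobian is a product of affine functions of $s$ (Lemma
\ref{lem:jac}), and \eqref{eq:main} follows by one integration. We need no
evolution equation, no information on the cut locus and no elliptic boundary
value problem.

Several ingredients come from earlier work. The scheme of covering and then
estimating a Jacobian is that of \cite{HK78,MR91}. We run it on a contact set,
as in the Alexandrov-Bakelman-Pucci method. Jia, Wang, Xia and Zhang
\cite{JWXZ22} used the scheme with tilted normal segments for capillary
hypersurfaces in Euclidean space. The projection goes back to Gibbons
\cite{Gib97}, and Li and Xu \cite{LX23} applied it to the weighted volume. Xu
\cite{Xu26} recently projected the outer parallel hypersurfaces of static
convex domains in order to write weighted curvature integrals as mixed volumes;
his shifted integrands are, up to constants, the coefficients of our Jacobian.
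Finally, for $\e=1$ our lines are the null normals along which Wang, Wang and
Zhang \cite[Theorem 3.12]{WWZ17} proved a spacetime Heintze-Karcher inequality.
Their theorem assumes that the null hypersurface meets a time slice in a smooth
embedded hypersurface, and it is deduced from Brendle's inequality. The step
that we add is Lemma \ref{lem:cover}, which requires neither this assumption
nor convexity.

Section \ref{sec:2} recalls the standard facts that we use, and Section
\ref{sec:3} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:2}

\subsection{The hyperboloid model}
Equip $\R^{n+2}$ with the Lorentzian product
$\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_{n+1}y_{n+1}$, and write
\[
\HH^{n+1}=\{x:\langle x,x\rangle=-1,\ x_0>0\},\qquad o=(1,0,\dots,0).
\]
Then $\cosh d(x,y)=-\langle x,y\rangle$, and the geodesic from $y$ with unit
velocity $w$ is $t\mapsto(\cosh t)\,y+(\sinh t)\,w$. In particular,
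$V=-\langle o,\cdot\rangle$ is the restriction of a linear function.

The linear map $\pi(x)=(x_1,\dots,x_{n+1})$ restricts to a diffeomorphism
$\HH^{n+1}\to\R^{n+1}$, which sends the point with polar coordinates
$(r,\theta)$ to $(\sinh r)\,\theta$. It pulls Lebesgue measure back to
$\cosh r\sinh^nr\,dr\,d\theta=V\,d\vol$. Hence
\begin{equation}\label{eq:volume}
|\pi(\Omega)|=\int_\Omega V\,d\vol.
\end{equation}

\subsection{Hypersurfaces in hyperbolic space}
We regard the normal $\nu$ of $\Sigma=\partial\Omega$ as a vector in
$\R^{n+2}$, so that $V_{,\nu}=-\langle o,\nu\rangle$. Since
$|V_{,\nu}|\le\sinh r<V$, we have $V-\e V_{,\nu}>0$ for $|\e|\le1$. Let $h$ be
the second fundamental form, and let $e_1,\dots,e_n$ be orthonormal principal
directions with principal curvatures $\kappa_1,\dots,\kappa_n$. The Weingarten
and Gauss formulae read
\begin{equation}\label{eq:GW}
d\nu(e_i)=\kappa_ie_i,\qquad \gamma''=\gamma-h(\gamma',\gamma')\,\nu,
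\end{equation}
where $\gamma$ is any unit speed geodesic of $\Sigma$.

Since $V$ is linear, $\Delta_\Sigma V=nV-HV_{,\nu}$ and
$\Delta_{\HH^{n+1}}V=(n+1)V$. Integration gives the Minkowski formulae
\begin{equation}\label{eq:Mink}
n\int_{\Sigma'}V\,d\mu=\int_{\Sigma'}HV_{,\nu}\,d\mu,\qquad
\int_\Sigma V_{,\nu}\,d\mu=(n+1)\int_\Omega V\,d\vol,
\end{equation}
where $\Sigma'$ is any component of $\Sigma$. They serve only to check that
umbilic hypersurfaces give equality.

We also use the area formula \cite[\S3.2]{Fed69} in its simplest form: if
$\Phi:\Sigma\times\R\to\R^{n+1}$ is smooth and $Z$ is compact, then
\begin{equation}\label{eq:area}
|\Phi(Z)|\le\int_Z|\det d\Phi|\,d\mu\,ds.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:3}

Write $\tilde\kappa_i=\kappa_i-\e$ and $\tilde H=H-n\e>0$. For
$(y,s)\in\Sigma\times\R$, set
\[
P(y,s)=(1+\e s)\,y-s\,\nu(y)\in\R^{n+2},\qquad \Phi=\pi\circ P,
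\]
and consider the closed set
\[
Z=\bigl\{(y,s)\in\Sigma\times[0,\infty):\
-\langle x,P(y,s)\rangle\ge-\langle y,P(y,s)\rangle
\text{ for all }x\in\Sigma\bigr\}.
\]

\begin{lem}\label{lem:cover}
We have $\pi(\Omega)\subset\Phi(Z)$.
\end{lem}

\begin{proof}
Fix $z\in\pi(\Omega)$. For $\lambda\ge0$, let $q_\lambda\in\HH^{n+1}$ be the
point with $\pi(q_\lambda)=\lambda z$, and let
$t(\lambda)=d(q_\lambda,\HH^{n+1}\setminus\Omega)$. The function
$\cosh t(\lambda)-\e\sinh t(\lambda)$ is continuous, positive and bounded on
$[0,\infty)$. By the intermediate value theorem, there is $\lambda>0$ such that
\begin{equation}\label{eq:fixed}
\lambda=\cosh t-\e\sinh t,\qquad t=t(\lambda).
\end{equation}
Then $q_\lambda\in\Omega$. Indeed, otherwise $t=0$, so $\lambda=1$, whereas
$q_1\in\Omega$.

Let $y$ be a point of $\Sigma$ nearest to $q_\lambda$, so that
$q_\lambda=(\cosh t)\,y-(\sinh t)\,\nu(y)$. Put $s=\lambda^{-1}\sinh t>0$. By
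\eqref{eq:fixed}, $1+\e s=\lambda^{-1}\cosh t$, and therefore
\[
P(y,s)=\lambda^{-1}q_\lambda .
\]
Applying $\pi$ gives $\Phi(y,s)=z$. Moreover, the function
$-\langle x,P(y,s)\rangle=\lambda^{-1}\cosh d(x,q_\lambda)$ of $x\in\Sigma$ is
smallest at $x=y$, so $(y,s)\in Z$.
\end{proof}

\begin{lem}\label{lem:jac}
At every $(y,s)\in Z$ we have
\begin{equation}\label{eq:focal}
1-s\tilde\kappa_i\ge0\qquad(i=1,\dots,n)
\end{equation}
and
\begin{equation}\label{eq:jac}
|\det d\Phi|=(V-\e V_{,\nu})\prod_{i=1}^n(1-s\tilde\kappa_i).
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ be the geodesic of $\Sigma$ with $\gamma(0)=y$ and
$\gamma'(0)=e_i$. The function $f=-\langle\gamma,P(y,s)\rangle$ has a minimum
at $0$, so \eqref{eq:GW} gives
\begin{equation}\label{eq:second}
0\le f''(0)=-\langle y-\kappa_i\nu,\,(1+\e s)y-s\nu\rangle=1-s\tilde\kappa_i .
\end{equation}

Next, $dP(e_i)=(1-s\tilde\kappa_i)e_i$ and $\partial_sP=\e y-\nu$. Hence
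$|\det d\Phi|$ is the product of $\prod_i(1-s\tilde\kappa_i)$ and
\[
\bigl|\det\bigl(\pi e_1,\dots,\pi e_n,\pi(\e y-\nu)\bigr)\bigr|
=\bigl|\det(o,e_1,\dots,e_n,\e y-\nu)\bigr|.
\]
The basis $y,e_1,\dots,e_n,\nu$ is Lorentz orthonormal, so its determinant is
$\pm1$, and $o=Vy-V_{,\nu}\,\nu$ modulo $e_1,\dots,e_n$. The right-hand side
is therefore
\[
\left|\det\begin{pmatrix}V&\e\\-V_{,\nu}&-1\end{pmatrix}\right|
=V-\e V_{,\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Summing \eqref{eq:focal} over $i$ shows that $Z$ is contained in the compact
set $W=\{(y,s):0\le s\le n/\tilde H(y)\}$. We apply, in this order,
\eqref{eq:volume}, Lemma \ref{lem:cover} with \eqref{eq:area}, and Lemma
\ref{lem:jac} with the arithmetic-geometric mean inequality:
\begin{align*}
\int_\Omega V\,d\vol=|\pi(\Omega)|
&\le\int_Z|\det d\Phi|\,d\mu\,ds\\
&\le\int_Z(V-\e V_{,\nu})\Bigl(1-\frac{s\tilde H}{n}\Bigr)^nd\mu\,ds\\
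&\le\int_W(V-\e V_{,\nu})\Bigl(1-\frac{s\tilde H}{n}\Bigr)^nd\mu\,ds
=\frac{n}{n+1}\int_\Sigma\frac{V-\e V_{,\nu}}{\tilde H}\,d\mu .
\end{align*}
This is \eqref{eq:main}.

Suppose that equality holds. The integrand over $W$ is positive in the interior
of $W$, and $Z$ is closed, so $Z=W$. Thus $(y,s)\in Z$ for every $y\in\Sigma$
and $s=n/\tilde H(y)$. Now \eqref{eq:focal} says that no $\tilde\kappa_i$
exceeds the average $\tilde H/n$, so all principal curvatures equal
$\kappa=H/n$. For $n\ge2$ this means that $\Sigma$ is umbilic. For $n=1$, note
that $f''(0)=0$ in \eqref{eq:second} for this $s$. Since $f$ has a minimum at
$0$, also $f'''(0)=0$. Differentiating $\gamma''=\gamma-\kappa\nu$ gives
$\gamma'''=(1-\kappa^2)\gamma'-\kappa'\nu$, so $f'''(0)=-s\kappa'(0)$. Hence
$\kappa$ is locally constant.

Conversely, if $\Sigma$ is umbilic, then $\tilde H$ is constant on each
component $\Sigma'$. The first formula in \eqref{eq:Mink} gives
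$n\int_{\Sigma'}(V-\e V_{,\nu})\,d\mu=\tilde H\int_{\Sigma'}V_{,\nu}\,d\mu$.
Dividing by $n\tilde H$, summing over the components and using the second
formula, we obtain
\[
\int_\Sigma\frac{V-\e V_{,\nu}}{\tilde H}\,d\mu
=\frac1n\int_\Sigma V_{,\nu}\,d\mu=\frac{n+1}{n}\int_\Omega V\,d\vol .\qedhere
\]
\end{proof}

\end{document}
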